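\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wm}{\mathbf{m}}

\begin{document}

\title[Giambelli's Formula for All Peterson Schubert Classes]{Giambelli's Formula for All Peterson Schubert Classes in All Lie Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each Schubert class of $G/B$ restricts to a class $p_v$ in the $S^1$-equivariant cohomology of the Peterson variety. Bayegan--Harada, Drellich and Goldin--Singh gave Giambelli's formula for $p_v$ when $v$ is a Coxeter element of a parabolic subgroup. Klyachko's formula covers every $v$, but only in ordinary cohomology. We prove an equivariant Giambelli formula for every element of the Weyl group in every Lie type. It is a cancellation-free sum over reduced factorizations of $v$ into reflections. In type $A$ we also give a subtraction-free rule expanding every $p_v$ in the basis of Peterson Schubert classes.
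\end{abstract}

\maketitle

\section{Introduction}

A Giambelli formula writes a Schubert class as a polynomial in a set of ring generators. This paper gives one for every Schubert class restricted to a Peterson variety.

The Peterson variety $Pet\subseteq G/B$ arose in the work of Peterson and Kostant on quantum cohomology \cite{Kostant}. It is preserved by a one-dimensional torus $S^1$. For $v$ in the Weyl group $W$, the restriction $p_v\in H^*_{S^1}(Pet)$ of the Schubert class $\sigma_v$ is called a {\bf Peterson Schubert class}. The classes $p_i=p_{s_i}$ generate $H^*_{S^1}(Pet)$ over $H^*_{S^1}(pt)=\mathbb{C}[t]$. Choosing a Coxeter element $v_K$ for each set $K$ of simple roots gives a module basis $\{p_{v_K}\}$.

Multiplication in this basis is well understood. Harada--Tymoczko \cite{HT} and Bayegan--Harada \cite{BH} found Monk's rule and Giambelli's formula in type $A$, and Drellich \cite{Drellich} found both in all Lie types. Goldin--Singh \cite{GS} gave a type-independent proof of Giambelli's formula that applies to all Coxeter elements. Positive formulas for all structure constants are due to Goldin--Gorbutt \cite{GG} in type $A$ and to Gui--Jia--Yu--Zhang--Zhu \cite{Gui} in general.

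These Giambelli formulas apply only when no letter is repeated in a reduced word for $v$. For arbitrary $v$ there is Klyachko's formula \cite{Klyachko}, which holds in the ordinary cohomology of $Pet$ by \cite{AHMMS}; see \cite{GS}. Nadeau--Tewari \cite{NT} gave a $q$-deformation of it in type $A$. Klyachko's formula is false equivariantly, already for $v=s_1s_2s_1$ in type $A_2$. We determine all of the missing terms.

\begin{center}
\begin{tabular}{l|l|l}
Giambelli's formula & Elements $v$ & Cohomology\\ \hline\hline
Drellich \cite{Drellich} & one Coxeter element for each $K$ & equivariant\\
Goldin--Singh \cite{GS} & all Coxeter elements for each $K$ & equivariant\\
Klyachko \cite{Klyachko} & all of $W$ & ordinary\\
Theorem \ref{thm:giambelli} & all of $W$ & equivariant
\end{tabular}
\end{center}

\subsection{Main results}
Call a positive root $\beta$ {\bf quantum} if $\ell(s_\beta)=2\hgt(\beta)-1$. Let $\mathcal{F}(v)$ be the set of sequences $\bb=(\beta_1,\dots,\beta_k)$ of quantum roots, of any length $k$, with
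\[
v=s_{\beta_1}\cdots s_{\beta_k}\qquad\text{and}\qquad \ell(v)=\ell(s_{\beta_1})+\cdots+\ell(s_{\beta_k}).
\]
Take a chain of $k$ elements, and attach to its $j$th element $\hgt(\beta_j)-1$ new elements above and $\hgt(\beta_j)-1$ new elements below. Let $e(\bb)$ be the number of linear extensions of this poset. For $\gamma=\sum n_i\alpha_i$ write $p^\gamma=\prod p_i^{n_i}$.

\medskip\noindent
{\bf Theorem} {\it In every Lie type and for every $v\in W$,
\[
\ell(v)!\cdot p_v=\sum_{\bb=(\beta_1,\dots,\beta_k)\in\mathcal{F}(v)}(-t)^{(\ell(v)-k)/2}\,e(\bb)\;p^{\beta_1+\cdots+\beta_k}.
\]}

The formula has no cancellation, since every term containing $t^m$ has sign $(-1)^m$. Setting $t=0$ gives Klyachko's formula, and taking $v$ to be a Coxeter element gives the formula of Drellich and Goldin--Singh. Their one-term formula in fact holds for a much larger class of elements, which includes all fully commutative elements in the simply laced types (Corollary \ref{cor:oneterm}).

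Together with Monk's rule, the theorem gives an explicit expression for the numbers $b_v^K$ defined by
\begin{equation}\label{eq:b}
p_v=\sum_{K}b_v^K\,t^{\ell(v)-|K|}\,p_{v_K}.
\end{equation}
Goldin--Mihalcea--Singh \cite{GMS} proved geometrically that these numbers are non-negative. Up to normalization they are the coefficients of the equivariant fundamental classes of Peterson varieties in the Schubert basis. Our second result exhibits their positivity in type $A$.

\medskip\noindent
{\bf Theorem} {\it If each component of $K$ has type $A$, then for every $v\in W$ the number $b_v^K$ is computed by the recursion of Section \ref{sec:A}, which uses only sums and products of non-negative integers.}

\medskip
When $K$ has a component of another type, our expression for $b_v^K$ is explicit but in general has signs. We do not obtain a subtraction-free rule for all $v$ in that case.

\subsection{Proof techniques}
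By localization, Giambelli's formula reduces to an identity for the value of $p_v$ at the longest element $w_0$. We prove it in the equivariant quantum cohomology of the Langlands dual flag variety. The spectrum of that ring is governed by the Toda lattice \cite{Kim,Kostant}, and we follow one explicit Toda trajectory from the fixed point $1$ to the fixed point $w_0$. Along it the Schubert classes satisfy a triangular system of differential equations, which we integrate. The idea of extracting a Lax equation from commuting operators and their quadratic relation is borrowed from the theory of Dunkl operators; see \cite{Chalykh}.

In type $A$ we show that the functional extracting $b_v^\Delta$ is a sum of composites of the equivariant quasisymmetric divided differences of Bergeron--Gagnon--Nadeau--Spink--Tewari \cite{BGNST}. A positive algorithm for such composites is due to those authors \cite[Section 11]{BGNST}; see also \cite{ST}. We include a short version of it with proof. The new step is the identification with the Peterson variety.

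\subsection{Structure of the paper}
Section 2 recalls Billey's formula and the Peterson Schubert basis. Section 3 states Giambelli's formula with examples and corollaries. Section 4 introduces the quantum Chevalley operators, and Section 5 uses them to prove the formula. Section 6 gives the positive rule in type $A$.

\section{Peterson Schubert Classes}

Let $G$ be a complex semisimple group with Borel subgroup $B$, maximal torus $T\subseteq B$, roots $\Phi$, simple roots $\Delta=\{\alpha_i\}$ and Weyl group $W$. Let $N_0$ be a sum of non-zero root vectors, one for each simple root. Then
\[
Pet=\Big\{gB: Ad(g^{-1})N_0\in\mathfrak{b}\oplus\bigoplus_{\alpha\in\Delta}\mathfrak{g}_{-\alpha}\Big\},
\]
and $S^1\subseteq T$ is the one-dimensional subtorus on which all simple roots restrict to the same weight $t$. For $K\subseteq\Delta$ let $\Phi_K$ and $W_K$ be the root system and the parabolic subgroup generated by $K$, and let $w_K$ be the longest element of $W_K$.

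Fix a $W$-invariant inner product on the real span $V$ of $\Phi$. Put $d_\beta=(\beta,\beta)/2$, $d_i=d_{\alpha_i}$ and $\beta^\vee=\beta/d_\beta$. Let $\rho^\vee$ be half the sum of the positive coroots, so that $(\beta,\rho^\vee)=\hgt(\beta)$.

\subsection{Billey's formula}
Fix a reduced word $w=s_{i_1}\cdots s_{i_N}$ and let $\mathbf{r}(j,w)=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$. The value of $\sigma_v$ at the fixed point $wB$ is \cite{AJS,Billey}
\begin{equation}\label{eq:billey}
\sigma_v(w)=\sum_{\substack{j_1<\cdots<j_{\ell(v)}\\ s_{i_{j_1}}\cdots s_{i_{j_{\ell(v)}}}=v}}\ \prod_{a=1}^{\ell(v)}\mathbf{r}(j_a,w).
\end{equation}
In particular $\sigma_{s_i}(w)=\omega_i-w\omega_i$, where $\omega_i$ is the fundamental weight. Restricting from $T$ to $S^1$ replaces each root $\beta$ by $\hgt(\beta)t$.

\subsection{The basis and Monk's rule}
We take the Coxeter elements $v_K\in W_K$ from \cite{Drellich}. The element $v_K$ is a product over the components of $K$, and on a component of type $A$ the simple reflections are multiplied in order along the Dynkin diagram.

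\begin{Proposition}[\cite{Pinball,Drellich}]\label{prop:known}
\begin{enumerate}
\item The $S^1$-fixed points of $Pet$ are the points $w_KB$. A class in $H^*_{S^1}(Pet)$ is determined by its values at these points.
\item The classes $p_{v_K}$ form a basis of $H^*_{S^1}(Pet)$ over $\mathbb{C}[t]$.
\item Monk's rule holds, with non-negative coefficients:
\[
p_i\,p_{v_K}=p_i(w_K)\,p_{v_K}+\sum_{\substack{J\supset K\\|J|=|K|+1}}\big(p_i(w_J)-p_i(w_K)\big)\frac{p_{v_K}(w_J)}{p_{v_J}(w_J)}\,p_{v_J}.
\]
\end{enumerate}
\end{Proposition}

Billey's formula has the following consequence, which we use repeatedly.
\begin{equation}\label{eq:local}
\parbox{0.85\textwidth}{If $v\notin W_K$ then $p_v(w_K)=0$. If $v\in W_K$ then $p_v(w_K)$ may be computed in the root system $\Phi_K$.}
\end{equation}

\begin{Lemma}\label{lem:local}
The coefficient $b_v^K$ is zero unless $v\in W_K$. If $K$ has components $K_1,\dots,K_m$ and $v=v_1\cdots v_m$ with $v_a\in W_{K_a}$, then $b_v^K=\prod_a b_{v_a}^{K_a}$, and the $a$th factor may be computed in $\Phi_{K_a}$.
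\end{Lemma}

\begin{proof}
Restrict \eqref{eq:b} to the points $w_J$ with $J\subseteq K$. By \eqref{eq:local} this kills the classes indexed by elements outside $W_K$ and sends the others to the corresponding classes for $\Phi_K$. So we may assume $K=\Delta$. Billey's formula then gives $p_v(w_J)=\prod_a p_{v_a}(w_{J\cap K_a})$, and the basis classes factor in the same way. Now multiply the expansions of the $p_{v_a}$.
\end{proof}

\section{Giambelli's Formula}

The reflections in our formula come from the quantum Bruhat graph \cite{BFP} of the dual root system. Every simple root is quantum, and in the simply laced types so is every positive root. We need the following standard lemma.

\begin{Lemma}\label{lem:roots}
Every positive root satisfies $\ell(s_\beta)\le 2\hgt(\beta)-1$. If $\beta$ is quantum and not simple, then for some $i$ the root $\beta'=s_i\beta$ is quantum and equal to $\beta-\alpha_i$, and $\ell(s_\beta)=\ell(s_{\beta'})+2$.
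\end{Lemma}

\begin{proof}
Use induction on the height. If $\beta$ is not simple, choose $i$ with $(\beta,\alpha_i^\vee)\ge1$. Then $\beta'=s_i\beta$ is a positive root of height $\hgt(\beta)-(\beta,\alpha_i^\vee)$, and $s_\beta=s_is_{\beta'}s_i$. Hence
\[
\ell(s_\beta)\le\ell(s_{\beta'})+2\le2\hgt(\beta')+1\le2\hgt(\beta)-1.
\]
For quantum $\beta$ all three inequalities are equalities.
\end{proof}

Let $\bb\in\mathcal{F}(v)$ and $h_j=\hgt(\beta_j)$. The poset defining $e(\bb)$ has $\sum(2h_j-1)=\ell(v)$ elements, so its order polytope has volume $e(\bb)/\ell(v)!$. Integrating out the attached elements gives
\begin{equation}\label{eq:volume}
\frac{e(\bb)}{\ell(v)!}=\int_{0<z_1<\cdots<z_k<1}\ \prod_{j=1}^k\big(z_j(1-z_j)\big)^{h_j-1}\,dz_1\cdots dz_k.
\end{equation}
Note also that $\sum(h_j-1)=(\ell(v)-k)/2$.

\begin{Theorem}[Giambelli's formula]\label{thm:giambelli}
For every $v\in W$ the following holds in $H^*_{S^1}(Pet)$:
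\begin{equation}\label{eq:giambelli}
\ell(v)!\cdot p_v=\sum_{\bb=(\beta_1,\dots,\beta_k)\in\mathcal{F}(v)}(-t)^{(\ell(v)-k)/2}\,e(\bb)\;p^{\beta_1+\cdots+\beta_k}.
\end{equation}
\end{Theorem}

The proof is in Section 5. The terms without $t$ come from the reduced words for $v$, each with $e(\bb)=1$. Their sum is Klyachko's formula.

\begin{Example}
In type $A$ the element $s_1s_2s_1$ has two reduced words and is itself the reflection in $\alpha_1+\alpha_2$. Thus
\[
6\,p_{s_1s_2s_1}=p_1^2p_2+p_1p_2^2-t\,p_1p_2.
\]
In type $A_2$ we have $p_1(w_0)=p_2(w_0)=2t$, and both sides equal $12t^3$ at $w_0$.
\end{Example}

\begin{Example}
In type $G_2$ with $\alpha_1$ short, the non-simple quantum roots are $\alpha_1+\alpha_2$ and $2\alpha_1+\alpha_2$. For $v=s_1s_2s_1s_2s_1$ the set $\mathcal{F}(v)$ consists of the reduced word, of $(\alpha_1,\alpha_1+\alpha_2,\alpha_1)$, and of $(2\alpha_1+\alpha_2)$. Thus
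\[
120\,p_v=p_1^3p_2^2-4t\,p_1^3p_2+4t^2p_1^2p_2.
\]
At $w_0$ we have $p_1=6t$ and $p_2=10t$, so $p_v(w_0)=120t^5$. Billey's formula gives $1\cdot4\cdot3\cdot5\cdot2\cdot t^5$.
\end{Example}

Let $\mathcal{R}(v)$ be the set of reduced words for $v$.

\begin{Corollary}\label{cor:oneterm}
Suppose no reduced word for $v$ has three consecutive letters $s_is_js_i$ with $s_i(\alpha_j)=\alpha_i+\alpha_j$. Then for any reduced word $v=s_{i_1}\cdots s_{i_\ell}$,
\[
\frac{\ell!}{|\mathcal{R}(v)|}\cdot p_v=p_{i_1}\cdots p_{i_\ell}.
\]
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:roots}, the reflection in a non-simple quantum root has a reduced word with such a triple at its center. Hence $\mathcal{F}(v)$ consists of reduced words only. Both sides of a braid relation of length at least three also contain such a triple. So all reduced words for $v$ are related by commutations and give the same monomial.
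\end{proof}

In type $A$ the hypothesis says that $v$ avoids the pattern $321$.

Let $\mathsf{M}_i$ be the matrix of multiplication by $p_i$ in the basis $\{p_{v_K}\}$ at $t=1$, as given by Monk's rule. For $\gamma=\sum n_i\alpha_i$ put $\mathsf{M}^\gamma=\prod\mathsf{M}_i^{n_i}$. Applying \eqref{eq:giambelli} to $p_{v_\emptyset}=1$ gives the expansion of every Peterson Schubert class.

\begin{Corollary}
In every Lie type,
\[
b_v^K=\frac1{\ell(v)!}\sum_{\bb\in\mathcal{F}(v)}(-1)^{(\ell(v)-k)/2}\,e(\bb)\,\big(\mathsf{M}^{\beta_1+\cdots+\beta_k}\big)_{K,\emptyset}.
\]
This is subtraction-free when $v$ is as in Corollary \ref{cor:oneterm}.
\end{Corollary}

\section{Quantum Chevalley Operators}

Let $G^\vee$ be the Langlands dual group. Its roots are the $\beta^\vee$, its coroots are the $\beta\in\Phi$, and its fundamental weights $\varpi_i\in V$ satisfy $(\varpi_i,\alpha_j)=\delta_{ij}$. The equivariant quantum cohomology of its flag variety is a commutative associative ring. It is free over the polynomial ring in the equivariant parameters and the $q_i$, with Schubert basis $\{\tau_v\}_{v\in W}$ and unit $\tau_1$. Mihalcea's Chevalley formula \cite[Theorem 6.4]{Mihalcea}, written for opposite Schubert varieties, says
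\begin{multline*}
\tau_{s_i}\star\tau_v=(\varpi_i-v\varpi_i)\,\tau_v+\sum_{\ell(vs_\beta)=\ell(v)+1}(\varpi_i,\beta)\,\tau_{vs_\beta}\\
+\sum_{\ell(vs_\beta)=\ell(v)+1-2\hgt(\beta)}(\varpi_i,\beta)\,q^\beta\,\tau_{vs_\beta}.
\end{multline*}
Here $\beta$ runs over positive roots, and $q^\beta=\prod q_i^{n_i}$ for $\beta=\sum n_i\alpha_i$. At $q=0$ the ring is the equivariant cohomology ring.

Specialize each equivariant parameter $\mu\in V$ to the real number $(\mu,\rho^\vee)$. Let $L_{\varpi_i}$ be multiplication by $\tau_{s_i}-(\varpi_i,\rho^\vee)$, and define $L_\lambda$ for all $\lambda\in V$ by linearity. For a quantum root $\beta$ define
\[
R_\beta\tau_v=\begin{cases}\tau_{vs_\beta}&\text{if }\ell(vs_\beta)=\ell(v)-\ell(s_\beta),\\0&\text{otherwise.}\end{cases}
\]
By Lemma \ref{lem:roots}, only quantum roots occur in the last sum of the Chevalley formula, and
\begin{equation}\label{eq:L}
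L_\lambda\tau_v=-(v\lambda,\rho^\vee)\,\tau_v+\sum_{\ell(vs_\beta)=\ell(v)+1}(\lambda,\beta)\,\tau_{vs_\beta}+\sum_{\beta\text{ quantum}}(\lambda,\beta)\,q^\beta R_\beta\tau_v.
\end{equation}
The $L_\lambda$ are commuting matrices with entries in $\mathbb{R}[q]$. Fix an orthonormal basis $\{\lambda_a\}$ of $V$, and abbreviate the subscript $\lambda_a$ to $a$. The next lemma is the quadratic relation of Kim \cite{Kim}.

\begin{Lemma}\label{lem:quadratic}
The operator $\sum_aL_a^2$ is the scalar $(\rho^\vee,\rho^\vee)+2\sum_id_iq_i$.
\end{Lemma}

\begin{proof}
The operator is multiplication by an element of the ring, so it suffices to apply it to $\tau_1$. Since $L_\lambda\tau_1=-(\lambda,\rho^\vee)\tau_1+\sum_i(\lambda,\alpha_i)\tau_{s_i}$, we have
\[
\sum_aL_a^2\tau_1=-L_{\rho^\vee}\tau_1+\sum_iL_{\alpha_i}\tau_{s_i}.
\]
The first term is $(\rho^\vee,\rho^\vee)\tau_1-\sum_i\tau_{s_i}$. The elements covering $s_i$ are $s_is_j$ and $s_js_i$ for $j\ne i$, with $\beta=\alpha_j$ and $\beta=s_i\alpha_j$ respectively. Hence
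\[
L_{\alpha_i}\tau_{s_i}=\tau_{s_i}+2d_iq_i\tau_1+\sum_{j\ne i}(\alpha_i,\alpha_j)(\tau_{s_is_j}-\tau_{s_js_i}).
\]
The terms of length two cancel when we sum over $i$.
\end{proof}

Define
\[
H_{\lambda,\mu}=\sum_{\beta\text{ quantum}}(\lambda,\beta)(\mu,\beta)\,q^\beta R_\beta,\qquad
M=\frac12\sum_aH_{a,a}=\sum_{\beta\text{ quantum}}d_\beta\,q^\beta R_\beta.
\]

\begin{Lemma}\label{lem:lax}
For every $\lambda\in V$,
\[
ML_\lambda=L_\lambda M+\sum_id_iq_i(\lambda,\alpha_i)-\sum_aL_aH_{\lambda,a}.
\]
\end{Lemma}

\begin{proof}
Let $\delta_\lambda$ be the derivation of $\mathbb{R}[q]$ with $\delta_\lambda q_i=(\lambda,\alpha_i)q_i$, acting on matrices entry by entry. By \eqref{eq:L} we have $\delta_\lambda L_\mu=H_{\lambda,\mu}=H_{\mu,\lambda}$. Applying $\delta_\lambda$ to Lemma \ref{lem:quadratic} gives
\[
\sum_a(H_{\lambda,a}L_a+L_aH_{\lambda,a})=2\sum_id_iq_i(\lambda,\alpha_i).
\]
Applying $\delta_a$ to $L_aL_\lambda=L_\lambda L_a$ and summing over $a$ gives
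\[
2ML_\lambda+\sum_aL_aH_{\lambda,a}=\sum_aH_{\lambda,a}L_a+2L_\lambda M.
\]
Eliminate $\sum_aH_{\lambda,a}L_a$ from these two equations.
\end{proof}

\section{Proof of Giambelli's Formula}

Write $2\rho^\vee=\sum c_i\alpha_i^\vee$. Then $p_i(w_0)=(\omega_i-w_0\omega_i,\rho^\vee)\,t=c_it$. For a reduced word $v=s_{i_1}\cdots s_{i_\ell}$ put $d(v)=d_{i_1}\cdots d_{i_\ell}$. Braid moves preserve this product, so it depends only on $v$.

\subsection{A path from $1$ to $w_0$}
For $0\le z\le1$ set
\[
g=-z(1-z),\qquad q_i=\frac{c_i}{d_i^2}\,g,\qquad x=(1-2z)\rho^\vee.
\]
All of the matrices in Section 4 are now polynomial functions of $z$. So are $M/g$ and $H_{\lambda,\mu}/g$, because $g$ divides every $q^\beta$. A prime will denote the derivative in $z$. Since $g'=-(1-2z)$ we have $g\cdot(q^\beta)'=-(x,\beta)q^\beta$. Therefore
\begin{equation}\label{eq:toda}
gL_\lambda'=-\sum_a(\lambda_a,x)H_{\lambda,a},\qquad
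g\cdot(\lambda,x)'=-g\sum_ic_i(\lambda,\alpha_i^\vee)=-\sum_id_iq_i(\lambda,\alpha_i).
\end{equation}
Let $\phi(z)$ be the linear functional on the real span of the $\tau_v$ that solves
\begin{equation}\label{eq:ode}
\phi'=\phi\,M/g,\qquad \phi(0)(\tau_v)=\delta_{v,1}.
\end{equation}

\begin{Lemma}\label{lem:eigen}
For all $z\in[0,1]$ and $\lambda\in V$ we have $\phi L_\lambda=-(\lambda,x)\,\phi$.
\end{Lemma}

\begin{proof}
Put $\epsilon_\lambda=\phi\,(L_\lambda+(\lambda,x))$. By \eqref{eq:toda} and \eqref{eq:ode},
\[
g\epsilon_\lambda'=\phi M\big(L_\lambda+(\lambda,x)\big)-\sum_a(\lambda_a,x)\,\phi H_{\lambda,a}-\sum_id_iq_i(\lambda,\alpha_i)\,\phi.
\]
Substituting Lemma \ref{lem:lax} for $ML_\lambda$ gives
\[
\epsilon_\lambda'=\epsilon_\lambda\,M/g-\sum_a\epsilon_a\,H_{\lambda,a}/g.
\]
This is a homogeneous linear system for the $\epsilon_a$ with polynomial coefficients. At $z=0$ we have $q=0$ and $x=\rho^\vee$, so \eqref{eq:L} shows that $\epsilon_\lambda(0)=0$. Hence $\epsilon_\lambda$ vanishes identically.
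\end{proof}

\begin{Lemma}\label{lem:end}
For every $v\in W$ we have $p_v(w_0)=d(v)\,\phi(1)(\tau_v)\,t^{\ell(v)}$.
\end{Lemma}

\begin{proof}
At $z=1$ we have $q=0$ and $x=-\rho^\vee$. By Lemma \ref{lem:eigen}, the functional $\phi(1)$ is a solution $\psi$ of $\psi L_{\rho^\vee}=(\rho^\vee,\rho^\vee)\psi$. Written out, this equation says
\[
(\rho^\vee+v\rho^\vee,\rho^\vee)\,\psi(\tau_v)=\sum_{\ell(vs_\beta)=\ell(v)+1}\hgt(\beta)\,\psi(\tau_{vs_\beta}).
\]
The coefficient on the left is positive unless $v=w_0$. A solution is therefore determined by $\psi(\tau_{w_0})$, and the solutions form a space of dimension at most one.

Restriction to the fixed point $w_0$ is a ring homomorphism at $q=0$. It sends $\tau_{s_i}-(\varpi_i,\rho^\vee)$ to $-(w_0\varpi_i,\rho^\vee)=(\varpi_i,\rho^\vee)$, so it is also a solution. It sends $\tau_1$ to $1$, and so does $\phi(1)$ because $M\tau_1=0$. Thus $\phi(1)$ is restriction to $w_0$.

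Billey's formula for $G^\vee$ is \eqref{eq:billey} with $\mathbf{r}(j,w_0)$ replaced by $\mathbf{r}(j,w_0)^\vee$. This coroot specializes to $\hgt(\mathbf{r}(j,w_0))/d_{i_j}$. So each term of Billey's formula for $p_v(w_0)$ at $t=1$ is divided by $d(v)$.
\end{proof}

\subsection{Integrating along the path}
\begin{proof}[Proof of Theorem \ref{thm:giambelli}]
We first check \eqref{eq:giambelli} at $w_0$. Every quantum root $\beta=\sum n_i\alpha_i$ satisfies
\[
d_\beta\,d(s_\beta)=\prod_id_i^{2n_i}.
\]
This is clear for simple roots. In the step from $\beta'$ to $\beta=\beta'+\alpha_i$ in Lemma \ref{lem:roots}, both sides are multiplied by $d_i^2$. It follows that $d_\beta\,d(s_\beta)\,q^\beta=c^\beta g^{\hgt(\beta)}$, where $c^\beta=\prod c_i^{n_i}$.

Put $f_v(z)=d(v)\,\phi(z)(\tau_v)$. If $R_\beta\tau_v\ne0$ then $d(v)=d(vs_\beta)\,d(s_\beta)$. So \eqref{eq:ode} becomes
\[
f_v'=\sum_{\substack{\beta\text{ quantum}\\ \ell(vs_\beta)=\ell(v)-\ell(s_\beta)}}c^\beta\,g^{\hgt(\beta)-1}f_{vs_\beta},\qquad f_v(0)=\delta_{v,1}.
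\]
By induction on $\ell(v)$,
\[
f_v(z)=\sum_{\bb\in\mathcal{F}(v)}c^{\beta_1+\cdots+\beta_k}\int_{0<z_1<\cdots<z_k<z}\ \prod_{j=1}^kg(z_j)^{\hgt(\beta_j)-1}\,dz_1\cdots dz_k.
\]
Set $z=1$ and use \eqref{eq:volume}, Lemma \ref{lem:end} and $p_i(w_0)=c_it$. The result is \eqref{eq:giambelli} evaluated at $w_0$.

Now consider any fixed point $w_K$. If $v\notin W_K$, every $\bb\in\mathcal{F}(v)$ contains a root outside $\Phi_K$. Its monomial is then divisible by some $p_i$ with $\alpha_i\notin K$, and both sides of \eqref{eq:giambelli} vanish at $w_K$. If $v\in W_K$, every factor in a length-additive factorization of $v$ lies in $W_K$. So $\mathcal{F}(v)$ is the same for $\Phi$ and for $\Phi_K$. By \eqref{eq:local}, the identity at $w_K$ is the identity at the longest element for the root system $\Phi_K$, which we have proved. Proposition \ref{prop:known}(1) completes the proof.
\end{proof}

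\section{A Positive Rule in Type $A$}\label{sec:A}

By Lemma \ref{lem:local} it is enough to compute $b_v^\Delta$ when $W=S_n$. Throughout this section $t=1$, and permutations are written as words $w_1\cdots w_n$.

The nil-Coxeter ring $\mathcal{N}$ has a $\mathbb{Z}$-basis $\{u_v\}_{v\in W}$. The product $u_vu_{v'}$ is $u_{vv'}$ if the lengths add and is $0$ otherwise. Write $u_i=u_{s_i}$. In this notation Billey's formula reads
\begin{equation}\label{eq:bracket}
[w]:=\sum_v\sigma_v(w)\,u_v=\prod_{j=1}^{\ell(w)}\big(1+\hgt(\mathbf{r}(j,w))\,u_{i_j}\big).
\end{equation}
The root $w\alpha_i$ has height $w_{i+1}-w_i$, and $u_i^2=0$. Hence for all $w$ and $i$,
\begin{equation}\label{eq:swap}
[ws_i]=[w]\big(1+(w_{i+1}-w_i)u_i\big),\qquad [ws_i]\,u_i=[w]\,u_i.
\end{equation}

\subsection{The rule}
A {\bf partial word} is a permutation in which at least one letter has been replaced by a blank $\circ$. We work with formal sums of partial words, with coefficients from $\mathcal{N}$ written on the right.

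\begin{Definition}\label{def:straighten}
Let $\wa\circ\wm\circ\wb$ be a partial word in which $\wm$ has no blanks, and let $c$ be one of its missing letters. Put $k=|\wa|+1$ and $l=k+|\wm|$. Define $\langle\wa|\wm|\wb\rangle_c$ by the first of the following cases that applies.
\begin{enumerate}
\item If $\wm$ is empty, it is $(\wa\circ c\,\wb)\,u_k$.
\item If $\wm=h\wm'$ with $h<c$, it is
\[
\langle\wa h|\wm'|\wb\rangle_c\,\big(1+(c-h)u_k\big)+(\wa\circ\wm\,c\,\wb)\,u_k.
\]
\item If $\wm=\wm'h$ with $h>c$, it is
\[
\langle\wa|\wm'|h\wb\rangle_c\,\big(1+(h-c)u_l\big)+(\wa\,c\,\wm\circ\wb)\,u_l.
\]
\item Otherwise the first letter of $\wm$ exceeds its last. Let $h>h'$ be the first descent of $\wm$, in positions $j$ and $j+1$ of $\wm$, and let $\wm'$ be $\wm$ with these letters exchanged. Then it is
\[
\langle\wa|\wm'|\wb\rangle_c\,\big(1+(h-h')u_{k+j}\big).
\]
\end{enumerate}
\end{Definition}

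Each step shortens $\wm$ or removes one of its inversions, so the recursion ends. The partial words in the result are obtained from $\wa\,c\,\wm\circ\wb$ by rearranging the segment $c\,\wm\,\circ$. In particular they have one blank fewer than $\wa\circ\wm\circ\wb$.

\begin{Definition}\label{def:F}
Let $\pi$ be a partial word with missing letters $y_1<\cdots<y_m$. If $m=1$, let $F(\pi)=[w]$, where $w$ is obtained by filling the blank. If $m>1$, write $\pi=\wa_i\circ\wm_i\circ\wb_i$ to display the $i$th and $(i+1)$st blanks, and let
\[
F(\pi)=\sum_{i=1}^{m-1}F\big(\langle\wa_i|\wm_i|\wb_i\rangle_{y_{i+1}}\big).
\]
Here $F$ is extended to formal sums by right $\mathcal{N}$-linearity.
\end{Definition}

All coefficients in \eqref{eq:bracket} and in these two definitions are non-negative integers.

\begin{Theorem}\label{thm:positive}
In type $A_{n-1}$ we have $\sum_{v}b_v^\Delta\,u_v=F(\circ\cdots\circ)$.
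\end{Theorem}

\begin{Example}
For $n=3$ we have $F(\circ\circ\circ)=F(\circ\,2\,\circ)\,u_1+F(\circ\circ3)\,u_2$, where
\[
F(\circ\circ3)=[123]\,u_1,\qquad F(\circ\,2\,\circ)=[213]\,u_2(1+u_1)+[123]\,u_1.
\]
Since $[123]=1$ and $[213]=1+u_1$, the total is $u_1u_2+u_2u_1+u_1u_2u_1$. Thus $p_{s_2s_1}=p_{s_1s_2}$ and $p_{s_1s_2s_1}=t\,p_{s_1s_2}$.
\end{Example}

\subsection{Extracting the top coefficient}
For a word $z=z_1\cdots z_m$ of distinct real numbers put
\[
\mu(z)=\frac{\prod_{j>i+1}(z_i-z_j-1)}{\prod_{j>i}(z_i-z_j)}.
\]
These are the localization weights of the class of the Peterson variety \cite{AT,GS}. We verify directly the property we need.

\begin{Lemma}\label{lem:extract}
For every $v\in S_n$ we have $b_v^\Delta=\sum_{w\in S_n}\mu(w)\,\sigma_v(w)$.
\end{Lemma}

\begin{proof}
If $\mu(w)\ne0$, then each letter $h+1$ either stands to the right of $h$ or immediately precedes it. So $w$ consists of decreasing runs of consecutive letters, with the runs in increasing order. That is, $w=w_K$ for some $K$. Thus $\Lambda(f)=\sum_w\mu(w)f(w)$ is defined on $H^*_{S^1}(Pet)$, and it suffices to show that $\Lambda(p_{v_K})=\delta_{K,\Delta}$.

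By Corollary \ref{cor:oneterm}, the class $p_{v_K}$ is a multiple of $\prod_{\alpha_i\in K}p_i$, and $p_i(w)=\sum_{j\le i}(w_j-j)$. If $K\ne\Delta$, then $\Lambda(p_{v_K})$ is the antisymmetrization of a polynomial of degree $\binom{n-1}2+|K|<\binom n2$, divided by the Vandermonde determinant. So it is zero. If $K=\Delta$, only $w_0$ contributes. There $\mu(w_0)=1/(n-1)!$ and $p_{v_\Delta}(w_0)=\prod_ii(n-i)/(n-1)!=(n-1)!$.
\end{proof}

\subsection{Divided differences}
We now work with linear combinations of words of distinct real numbers, multiplied by concatenation. For a finite set $Y$ let $P(Y)=\sum_z\mu(z)\,z$, summed over the orderings $z$ of $Y$. Define
\[
T_i^c(z_1\cdots z_{m-1})=\frac{z_1\cdots z_{i-1}\,c\,z_i\cdots z_{m-1}-z_1\cdots z_i\,c\,z_{i+1}\cdots z_{m-1}}{c-z_i}.
\]
These operators are dual to the equivariant quasisymmetric divided differences of \cite{BGNST}. For distinct numbers $y_1,\dots,y_m$ in any order, let $D(y_1)$ be the one-letter word $y_1$, and let
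\begin{equation}\label{eq:D}
D(y_1,\dots,y_m)=\sum_{i=1}^{m-1}T_i^{y_{i+1}}D(y_1,\dots,\widehat{y_{i+1}},\dots,y_m).
\end{equation}

\begin{Lemma}\label{lem:tree}
For $m\ge2$, the combination $D(y_1,\dots,y_m)$ equals
\begin{multline*}
\sum_{k=1}^{m-1}\frac{\binom{m-2}{k-1}}{y_{k+1}-y_1}\Big(D(y_{k+1},y_2,\dots,y_k)\,D(y_1,y_{k+2},\dots,y_m)\\
-D(y_1,y_2,\dots,y_k)\,D(y_{k+1},y_{k+2},\dots,y_m)\Big).
\end{multline*}
\end{Lemma}

\begin{proof}
Unwinding \eqref{eq:D} gives a sum over all orders in which $y_2,\dots,y_m$ can be inserted into the word $y_1$. The letter $y_j$ is inserted by $T_i^{y_j}$, where $i$ is the number of letters among $y_1,\dots,y_{j-1}$ already present.

Suppose $y_{k+1}$ is inserted first. This produces the difference of the two-letter words $y_{k+1}y_1$ and $y_1y_{k+1}$, divided by $y_{k+1}-y_1$. Regard each of these words as a left part followed by a right part, both of length one. The letters $y_2,\dots,y_k$ are then inserted into the left part, and $y_{k+2},\dots,y_m$ into the right part, in each case by the rule of the previous paragraph. Insertions into different parts commute, and the two sequences of insertions can be shuffled in $\binom{m-2}{k-1}$ ways.
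\end{proof}

The next proposition connects these operators to the Peterson variety. The free letter $\xi$ is needed for the induction.

\begin{Proposition}\label{prop:PD}
Let $a,a+1,\dots,b$ be a possibly empty run of consecutive integers, and let $\xi$ be any other real number. Then $D(\xi,a,\dots,b)=P(\{\xi,a,\dots,b\})$.
\end{Proposition}

\begin{proof}
Let $Y=\{\xi,a,\dots,b\}$ and use induction on $m=|Y|$. The case $m=1$ is trivial. The coefficients on both sides are continuous in $\xi$, so we may assume $\xi=a-1-\varepsilon$ with $\varepsilon\notin\mathbb{Z}$.

For an ordering $z$ of $Y$ and $1\le k<m$, the definition of $\mu$ gives
\begin{equation}\label{eq:split}
(z_k-z_{k+1}-1)\,\mu(z)=\gamma\cdot\mu(z_1\cdots z_k)\,\mu(z_{k+1}\cdots z_m),
\end{equation}
where
\[
\gamma=\prod_{i\le k<j}\frac{z_i-z_j-1}{z_i-z_j}.
\]
Let $x_i=a-2+i-\varepsilon/m$, so that $\sum_{i=1}^m x_i=\sum_{i=1}^m z_i$, and put $\nu_k=\sum_{i\le k}(z_i-x_i)$. Since $z_k-z_{k+1}-1=(z_k+x_k)-(z_{k+1}+x_{k+1})$, summation by parts gives
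\[
\sum_{k=1}^{m-1}\nu_k\,(z_k-z_{k+1}-1)=\sum_{i=1}^m(z_i^2-x_i^2)=\frac{(m-1)\,\varepsilon\,(m+\varepsilon)}m.
\]
Call this number $Q$. It is non-zero and does not depend on $z$. Both $\gamma$ and $\nu_k$ depend only on the set $Z=\{z_1,\dots,z_k\}$. Multiplying \eqref{eq:split} by $\nu_k/Q$ and summing over $k$ and $z$, we obtain
\[
P(Y)=\sum_{k=1}^{m-1}\ \sum_{|Z|=k}\frac{\nu_k\gamma}Q\,P(Z)\,P(Y\setminus Z).
\]
The factor $\gamma$ vanishes unless $Z\setminus\{\xi\}$ is an initial segment of $a,\dots,b$. Put $c=a+k-1$. For each $k$ two sets remain, and for them the products defining $\gamma$ telescope:
\[
\begin{array}{c|c|c}
Z&\nu_k&\gamma\\ \hline
\{a,\dots,c\}&\dfrac{k(m+\varepsilon)}m\rule{0pt}{20pt}&\dbinom{m-1}k\dfrac{\varepsilon}{c-\xi}\\[12pt]
\{\xi,a,\dots,c-1\}&-\dfrac{(m-k)\varepsilon}m&\dbinom{m-1}{k-1}\dfrac{m+\varepsilon}{c-\xi}
\end{array}
\]
So $\nu_k\gamma/Q$ equals $\binom{m-2}{k-1}/(c-\xi)$ for the first set, and the negative of this for the second. By induction, the four sets involved give
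\begin{align*}
P(\{a,\dots,c\})&=D(c,a,\dots,c-1),\\
P(\{\xi,c+1,\dots,b\})&=D(\xi,c+1,\dots,b),\\
P(\{\xi,a,\dots,c-1\})&=D(\xi,a,\dots,c-1),\\
P(\{c,\dots,b\})&=D(c,c+1,\dots,b).
\end{align*}
The resulting expression for $P(Y)$ is the one in Lemma \ref{lem:tree}, with $y_1=\xi$ and $y_{k+1}=c$.
\end{proof}

\subsection{Proof of the rule}
\begin{Lemma}\label{lem:straighten}
In Definition \ref{def:straighten}, fill the blanks of $\wa$ and $\wb$ with missing letters other than $c$, and fill the remaining blank of each term with the last missing letter $y$. Replacing each resulting permutation $w$ by $[w]$ turns $\langle\wa|\wm|\wb\rangle_c$ into
\[
\frac{[\wa\,c\,\wm\,y\,\wb]-[\wa\,y\,\wm\,c\,\wb]}{c-y}.
\]
\end{Lemma}

\begin{proof}
We use \eqref{eq:swap} to check that this quotient satisfies the same recursion. Case (1) is the identity $[\wa\,c\,y\,\wb]=[\wa\,y\,c\,\wb](1+(c-y)u_k)$. In case (2),
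\begin{align*}
[\wa\,c\,h\,\wm'y\,\wb]&=[\wa\,h\,c\,\wm'y\,\wb]\big(1+(c-h)u_k\big),\\
[\wa\,y\,h\,\wm'c\,\wb]&=[\wa\,h\,y\,\wm'c\,\wb]\big(1+(c-h)u_k\big)-(c-y)\,[\wa\,y\,\wm\,c\,\wb]\,u_k.
\end{align*}
In case (3),
\begin{align*}
[\wa\,c\,\wm'h\,y\,\wb]&=[\wa\,c\,\wm'y\,h\,\wb]\big(1+(h-c)u_l\big)+(c-y)\,[\wa\,c\,\wm\,y\,\wb]\,u_l,\\
[\wa\,y\,\wm'h\,c\,\wb]&=[\wa\,y\,\wm'c\,h\,\wb]\big(1+(h-c)u_l\big).
\end{align*}
In each of these two cases, subtract and divide by $c-y$. In case (4), both terms of the numerator are obtained from the corresponding terms for $\wm'$ by multiplying on the right by $1+(h-h')u_{k+j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $\pi$ be a partial word with missing letters $y_1<\cdots<y_m$. For an ordering $z$ of these letters, let $\pi(z)$ be the permutation obtained by writing $z$ into the blanks from left to right. Extend $z\mapsto[\pi(z)]$ linearly. We claim that
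\[
F(\pi)=\big[\pi\big(D(y_1,\dots,y_m)\big)\big].
\]
This is the definition of $F$ when $m=1$. For $m>1$, let $c=y_{i+1}$ and let $z$ be an ordering of the other missing letters. Then $[\pi(T_i^cz)]$ is the quotient in Lemma \ref{lem:straighten} for $\pi=\wa_i\circ\wm_i\circ\wb_i$, with $y=z_i$. So it is obtained by writing $z$ into the blanks of $\langle\wa_i|\wm_i|\wb_i\rangle_c$, whose coefficients do not depend on $z$. The claim now follows by induction from \eqref{eq:D} and Definition \ref{def:F}.

Take $\pi=\circ\cdots\circ$. Proposition \ref{prop:PD} with $\xi=1$ gives $D(1,\dots,n)=\sum_w\mu(w)\,w$. Hence, by Lemma \ref{lem:extract},
\[
F(\circ\cdots\circ)=\sum_{w\in S_n}\mu(w)\,[w]=\sum_vb_v^\Delta\,u_v.\qedhere
\]
\end{proof}

\end{document}
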